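\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\newtheorem{klemma}[theorem]{\sc Key-lemma}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hoch}{\mathrm{Hoch}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Tip}{\mathrm{Tip}}
\newcommand{\hocolim}{\mathrm{hocolim}}
\newcommand{\seq}{\mathbf{seq}}
\newcommand{\nat}{\mathbf{nat}}

\title{\sc Natural operations on multiplicative $d$-operads, contractible $\Theta_d$-colored $(d+1)$-operads, and little cubes}
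\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle
{\footnotesize
\begin{center}{\parbox{4.8in}{{\sc Abstract.}
Let $\N$ be the $\Theta_d$-colored operad in sets whose algebras are the multiplicative Batanin $d$-operads, that is, the operad of all natural operations on them. We prove, for every $d\ge1$, that its topological condensation and its dg condensation over any commutative ring are $E_{d+1}$-operads. Inside $\N$ we find a $\Theta_d$-colored $(d+1)$-operad $\nat_d$ which is contractible in both condensations. It acts on multiplicative $d$-operads in every symmetric monoidal category, and for $d=1$ it is Tamarkin's 2-operad.

This strengthens the contractibility theorem stated by Shoikhet for his operad $\seq_d$ of higher lattice paths. We show that $\seq_d$ itself is not contractible for $d\ge4$. We enlarge it to an operad which is contractible in the dg condensation, and extend this construction to $\Theta_d$-colored $n$-operads for all $d$ and $n$.}}
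\end{center}}

\section*{\sc Introduction}

\subsection{}
The combinatorial solution of the classical Deligne conjecture consists of three facts about the operad $\LL_2$ of lattice paths of complexity $\le2$, whose category of unary operations is $\Delta$. First, its algebras are the multiplicative non-symmetric operads [BB, Prop.~2.14]. Second, its topological and dg condensations are $E_2$-operads [MS], [BB], [BBM]. So the little 2-cubes act on Hochschild cochains, and up to homotopy they account for all natural operations. Third, the desymmetrisation of $\LL_2$ contains Tamarkin's 2-operad $\seq$, whose condensations are contractible [T], [BB].

In dimension $d$ the category $\Delta$ is replaced by Joyal's category $\Theta_d$ [J]. Shoikhet [Sh] proposed an analogue of the third fact. He introduced a higher lattice path operad $\LL^d$ and a $\Theta_d$-colored $(d+1)$-operad $\seq_d$ inside it. His main theorem [Sh, Theorem~2] asserts that $\seq_d$ is contractible in both condensations. An action on multiplicative $d$-operads is announced in [Sh], but not constructed. The homotopy type of the operad of all natural operations is not determined there.

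\subsection{}
We establish the analogues of all three facts, for all $d$. The first one is taken as a definition: $\N$ is the colored operad in sets whose algebras are the multiplicative $d$-operads. Its colors are the $d$-level trees, and its category of unary operations turns out to be $\Theta_d$. Proposition \ref{normal} lists all its operations.

\vspace{1mm}
\noindent{\sc Theorem 1.} {\it For every $d\ge1$ there is a $\Theta_d$-colored pruned $d$-terminal $(d+1)$-operad $\nat_d$ in sets which acts on the cocellular object of every multiplicative $d$-operad, in every symmetric monoidal category. It is contractible in the topological condensation, and in the dg condensation over any commutative ring.}

\vspace{1mm}
\noindent{\sc Theorem 2.} {\it For every $d\ge1$, both condensations of the operad $\N$ of all natural operations are $E_{d+1}$-operads. More precisely, there are $\Theta_d$-colored suboperads $\N_{(1)}\subset\dots\subset\N_{(d+1)}=\N$ such that both condensations of $\N_{(n)}$ are $E_n$-operads.}

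\vspace{1mm}
Thus an explicit $E_{d+1}$-operad acts on the totalization of any multiplicative $d$-operad in spaces or in complexes, with no fibrancy assumption. One example is the complex of a dg bicategory, for which an $E_3$-structure was conjectured in [PS]. We do not treat weak $d$-categories for $d\ge3$.

\subsection{}
The next result explains why we do not work with $\seq_d$.

\vspace{1mm}
\noindent{\sc Theorem 3.} {\it
\begin{itemize}
\item[(a)] For $d\ge4$, the dg condensation of one of the binary components of $\seq_d$ has the integral homology of $S^3$. So {\rm[Sh, Theorem 2]} does not hold as stated for these $d$.
\item[(b)] For all $d,n\ge1$, the operad $\LL^d$ contains a symmetric suboperad $\LL^d_{(n)}$ whose dg condensation is an $E_n$-operad, and a $\Theta_d$-colored $n$-operad $\seq_{d,n}$ which is contractible in the dg condensation. One has $\bigcup_n\LL^d_{(n)}=\LL^d$ and $\seq_d\subset\seq_{d,d+1}$.
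\item[(c)] Let $d\ge2$, let $D$ be a derivation of a commutative algebra $A$, and let $a\in A$. Regard $D$ and $a$ as cocycles of the $d$-dimensional Hochschild complex of $A$. Their bracket in the $E_{d+1}$-structure of Theorem 2 is $D(a)$, up to a unit. For any action of a suboperad of $\LL^d$, or of its desymmetrisation, which extends the cocellular structure, the bracket is $0$.
\end{itemize}}

\noindent We make no claim in (b) about the topological condensation.

\subsection{}
For $d=1$ the realization of the $k$-ary operations with a fixed output color already has the homotopy type of $E_2(k)$. For $d\ge2$ the Eckmann--Hilton argument destroys this property. For instance, the binary operations with trivial output realize to $S^d\vee S^d$. The correct homotopy type appears only after totalization.

In the dg case we show that the totalization does not see the operations in which some cochain is evaluated on a pasting diagram of dimension $<d$. Modulo these, each cochain can be shrunk to a single $d$-cell, and what is left computes the homology of a configuration space. In the topological case we choose a point in the support of each cochain, and record the nesting of cochains by a $(d+1)$-st coordinate.

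Several ideas come from earlier work. Recognising $E_n$-operads by contractible blocks indexed by complete graphs is Berger's method [Be1]. We pass from blocks to $n$-operads as in [BB]. The link between level trees and configurations goes back to Fox and Neuwirth, see [AH]. Using an extra coordinate to order insertions is familiar from [Bu]. For higher Deligne conjectures about $E_d$-algebras, proved by other methods, see [HKV] and [L].

\subsection{\sc Organisation of the paper}
Section 1 describes the operations of $\N$. Section 2 defines the blocks and the operad $\nat_d$, and reduces Theorems 1 and 2 to Theorem \ref{main}. That theorem is proved in Section 3 for complexes and in Section 4 for spaces. Section 5 gives the applications to Hochschild complexes, and Section 6 proves Theorem 3.

\subsection{\sc Notations}
We fix $d\ge1$ and a commutative ring $\k$. Differentials have degree $+1$, and $\k[n]$ sits in degree $-n$. Spaces are compactly generated, and ``contractible'' means weakly contractible. An $E_n$-operad is an operad joined by a zig-zag of weak equivalences to the little $n$-cubes, or to their singular chains. The inputs of an operation are indexed by a finite set $K$ with $k$ elements.

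\section{\sc Natural operations on multiplicative $d$-operads}

\subsection{\sc Trees and regions}
A {\it tree} is a $d$-level tree, not necessarily pruned. We identify a tree $T$ with the free strict $d$-category on its globular set $T^*$. The morphisms $\phi\colon S\to T$ of $\Theta_d$ are the $d$-functors, and they correspond to the maps of Joyal disks $\phi^*\colon\overline T\to\overline S$ [Be2], [Be3]. The vertices of level $d$ are called {\it tips}. They form a lexicographically ordered set $\Tip(T)$. The linear tree of height $p$ is denoted by $U_p$.

A {\it region} $c$ of $T$ is a subtree containing the root, together with the following data. For each vertex $u\in c$ of level $<d$, having $n_u$ children in $T$, one is given an integer interval $[a_u,b_u]\subset[0,n_u]$. The $s$-th child of $u$ must belong to $c$ exactly when $a_u<s\le b_u$. By the wreath product description of $\Theta_d(U_d,T)$, the regions are the $d$-cells of $T$, identities included.

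We write $c'\subset c$ if each vertex of $c'$ lies in $c$ and its interval for $c'$ lies in its interval for $c$. The {\it dimension} of $c$ is the largest level of its vertices. A region is {\it fat} if it has dimension $d$, and {\it thin} otherwise. The smallest region containing a tip $v$ is called an {\it atom}, and is denoted by $v$ as well. For $\phi\colon S\to T$, let $c(\phi)$ be the image of the largest region of $S$. A tip $x$ of $T$ lies in $c(\phi)$ iff $\phi^*x$ is a tip.

Let $\circ_q$, $1\le q\le d$, be the composition along $(q-1)$-cells, written from left to right. A decomposition $c=e\circ_qe'$ is a choice of a cut point in $[a_u,b_u]$ for each $u\in c$ of level $q-1$. If $c'\subset c$, then
\begin{equation}\label{whisker}
c=l_1\circ_1\big(l_2\circ_2(\cdots(l_d\circ_dc'\circ_dr_d)\cdots)\circ_2r_2\big)\circ_1r_1 .
\end{equation}
Here $l_q$ has the intervals of $c'$ at levels $<q-1$, the intervals $[a_u(c),a_u(c')]$ at level $q-1$, and the intervals of $c$ at higher levels. The region $r_q$ is defined likewise, with $[b_u(c'),b_u(c)]$. In particular, morphisms of $\Theta_d$ preserve inclusions of regions.

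Write $c_1\prec_qc_2$ if $b_u(c_1)\le a_u(c_2)$ for every common vertex $u$ of level $q-1$. For subregions $c_1,c_2$ of $c$, this says that $c=e_1\circ_qe_2$ with $c_1\subset e_1$ and $c_2\subset e_2$. Hence $\prec_q$ is preserved by morphisms and by passing to subregions. If $c_1\prec_qc_2$, there are no common vertices of level $q$, so both $c_1\prec_pc_2$ and $c_2\prec_pc_1$ hold for $p>q$. Two regions {\it commute} if they are related by $\prec_q$, in some order, for some $q<d$. A sequence $c_1,\dots,c_r$ is {\it admissible} if $c_a\prec_dc_b$ for all $a<b$.

\subsection{\sc A pasting lemma}
Let $D$ be a strict $d$-category and $\iota\colon T\to D$ a $d$-functor. A {\it cell over} $c$ is a $d$-cell of $D$ parallel to $\iota(c)$. We omit $\iota$ in formulas.

\begin{lemma}\label{pasting}
To an admissible sequence of subregions $c_1,\dots,c_r$ of $c$, with cells $y_a$ over $c_a$, one can assign a cell $P_c(y_1,\dots,y_r)$ over $c$. It is a composite of $y_1,\dots,y_r$, written in this order, and of cells of $T$. It has the following properties:
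\begin{itemize}
\item[(i)] $P_c()=c$, and $P_c(y_1)=y_1$ if $c_1=c$;
\item[(ii)] $P_{e\circ_qe'}(\vec y,\vec y\,')=P_e(\vec y)\circ_qP_{e'}(\vec y\,')$;
\item[(iii)] $P_c$ is unchanged when two neighbouring entries with commuting regions are swapped.
\end{itemize}
\end{lemma}
\begin{proof}
For a cell $y$ over $c'\subset c$, let $W_c(y)$ be the right-hand side of \eqref{whisker} with $y$ in place of $c'$. We claim that for $c'\subset e$
\begin{equation}\label{w}
W_{e\circ_qe'}(y)=W_e(y)\circ_qe',\qquad W_{e'\circ_qe}(y)=e'\circ_qW_e(y).
\end{equation}
Take $c=e\circ_qe'$. For $p<q$ let $e'_p$ have the intervals of $c'$ at levels $<p$ and those of $e'$ at levels $\ge p$. Then $e'_0=e'$ and $e'_{p-1}=l'_p\circ_pe'_p\circ_pr'_p$ for suitable $l'_p,r'_p$. Compare the factors in \eqref{whisker} for $c$ and for $e$. For $p>q$ they agree. For $p=q$ we have $l_q(c)=l_q(e)$ and $r_q(c)=r_q(e)\circ_qe'_{q-1}$. For $p<q$ we have $l_p(c)=l_p(e)\circ_ql'_p$ and $r_p(c)=r_p(e)\circ_qr'_p$. Associativity of $\circ_q$, followed by the interchange law for $p=q-1,\dots,1$, gives the first identity. The second is symmetric.

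For $r\ge1$ choose $c=e_1\circ_d\dots\circ_de_r$ with $c_a\subset e_a$, and put
$$P_c(y_1,\dots,y_r)=W_{e_1}(y_1)\circ_d\dots\circ_dW_{e_r}(y_r).$$
Over a vertex of level $d-1$, the $a$-th cut must be at least the upper ends of $c_1,\dots,c_a$ and at most the lower ends of $c_{a+1},\dots,c_r$. By admissibility such cuts exist, and there is a lowest choice. Any choice is brought to the lowest one by lowering the first cut, then the second, and so on. Each step transfers a $\circ_d$-factor from $e_a$ to $e_{a+1}$, which does not change the composite by \eqref{w}. So $P_c$ is well defined. Now (i) is clear, and so is (ii) for $q=d$; use \eqref{w} if one sequence is empty.

Let $c=e\circ_qe'$ with $q<d$. For thin $z$, \eqref{w} and interchange give $P_{e\circ_qz}(\vec y)=P_e(\vec y)\circ_qz$, and similarly on the left. Let $e_\mp$, $e'_\mp$ be the source and target $(d-1)$-cells of $e,e'$. Apply the case $q=d$ to the two decompositions
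$$c=(e\circ_qe'_-)\circ_d(e_+\circ_qe')=(e_-\circ_qe')\circ_d(e\circ_qe'_+).$$
By interchange, both $P_c(\vec y,\vec y\,')$ and $P_c(\vec y\,',\vec y)$ equal $P_e(\vec y)\circ_qP_{e'}(\vec y\,')$. This proves (ii), and (iii) for $r=2$. The general case of (iii) follows from (ii) with $q=d$.
\end{proof}

\subsection{\sc The operad $\N$}
By a $d$-operad we mean a $(d-1)$-terminal one, with a component $\OO(T)$ for every tree [Ba2, Def.~5.1]. It has a unit in $\OO(U_d)$, and associative compositions
\begin{equation}\label{comp}
\OO(S)\otimes\bigotimes_{v\in\Tip(S)}\OO(\phi(v))\to\OO(T)
\end{equation}
for all $\phi\colon S\to T$ with $c(\phi)=T$. It is {\it multiplicative} if it is given a map from the $d$-operad all of whose components are the monoidal unit. The axioms are multilinear, so they define a symmetric operad $\N$ in sets, colored by trees. We write $\N(K)$ for the collection of the sets $\N((T_i)_{i\in K};T)$.

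Fix $T$ and trees $T_i$, $i\in K$. Define terms recursively.
\begin{itemize}
\item A {\it primitive term} is an expression $\Psi_i(\phi;(t_v)_{v\in\Tip(T_i)})$, where $\phi\colon T_i\to T$ and $t_v$ is a term on $\phi(v)$. Its region is $c(\phi)$.
\item A {\it term on} $c$ is a sequence, possibly empty, of primitive terms whose regions form an admissible sequence of subregions of $c$. Sequences are taken up to swaps of neighbours with commuting regions.
\end{itemize}

\begin{prop}\label{normal}
$\N((T_i);T)$ is the set of terms on the largest region of $T$ in which each $\Psi_i$ occurs exactly once.
\end{prop}
\begin{proof}
The set in question is the multilinear part of $\mathcal F(T)$, where $\mathcal F$ is the free multiplicative $d$-operad in sets on generators $\Psi_i$ of arity $T_i$. An $\mathcal F$-algebra is a strict $d$-category $D$ with cochains $\psi_i$. Here $\psi_i$ is an arbitrary function which assigns to each $d$-functor $T_i\to D$ a $d$-cell parallel to its composite. As for any $d$-operad, the $d$-cells of the free $\mathcal F$-algebra on $T^*$ form the set $\coprod_c\mathcal F(c)$, where $c$ runs over the regions [Ba1]. So it suffices to show that the terms form this free algebra.

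Let $F$ have the cells of $T$ in dimensions $<d$, and the terms on $c$ as $d$-cells parallel to $c$. Define every $\circ_q$ by concatenation. This is associative and unital. For $q<p$, the two sides of the interchange law
$(x\circ_py)\circ_q(z\circ_pw)=(x\circ_qz)\circ_p(y\circ_qw)$
differ by moving $y$ past $z$. Their regions are related by $\prec_q$ with $q<d$, so the law holds. Thus $F$ is a strict $d$-category. The empty terms define $T\to F$, and the primitive terms define cochains on $F$.

Given $(D,\psi_i)$ and $T\to D$, evaluate terms recursively, using $\psi_i$ for primitive terms and $P_c$ for sequences. By Lemma \ref{pasting} this is a well-defined map of $\mathcal F$-algebras under $T$. It is the only one, because in $F$ a sequence $(y_1,\dots,y_r)$ equals $P_c(y_1,\dots,y_r)$.
\end{proof}

In particular, each color has a unique nullary operation, and $\N(S;T)=\Theta_d(S,T)$. Hence $\N(K)$ is a functor $(\Theta_d^{\mathrm{op}})^K\times\Theta_d\to\mathrm{Sets}$.

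\subsection{\sc Pairs of inputs}\label{pairs}
An operation $\omega$ determines morphisms $\phi_i\colon T_i\to T$ and regions $c_i=c(\phi_i)$. It is {\it fat} if all $c_i$ are fat. We say that $j$ is {\it nested in} $i$ if $\Psi_j$ occurs inside an argument of $\Psi_i$. The outermost such $j$ are the {\it children} of $i$. Two inputs are {\it apart} if neither is nested in the other. Arguments are always written in the lexicographic order of tips.

Substituting the nullary operation for $\Psi_l$ replaces $\Psi_l(\phi;(t_v))$ by the concatenation of the $t_v$. Doing this for all $l\ne i,j$ gives a binary operation $\omega_{ij}$. Up to exchanging $i$ and $j$, it has one of two forms:
\begin{itemize}
\item the sequence $\langle\phi_i,\phi_j\rangle$, where $c_i\prec_dc_j$; it equals $\langle\phi_j,\phi_i\rangle$ iff the regions commute;
\item the insertion $\phi_i\circ_v\phi_j$ at a tip $v$ of $T_i$, where $c_j\subset\phi_i(v)$.
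\end{itemize}
So two inputs whose regions share a tip are never apart.

Unary operations act on these by composition with $\phi_i$ and $\phi_j$. Only the action of $\alpha\colon S\to T_i$ on $\phi_i\circ_v\phi_j$ needs comment. If $\alpha^*v$ is a tip, the result is $\phi_i\alpha\circ_{\alpha^*v}\phi_j$. Otherwise $v$ lies in one of the factors $l_q$ or $r_q$ of \eqref{whisker} for $c(\alpha)\subset T_i$. The result is then $\langle\phi_j,\phi_i\alpha\rangle$ or $\langle\phi_i\alpha,\phi_j\rangle$ respectively. The boundary point $\alpha^*v$ of $\overline S$ determines which factor contains $v$. In all cases,
\begin{equation}\label{triple}
\text{the result depends only on the triple }(\phi_i\alpha,\ \phi_j,\ \alpha^*v).
\end{equation}

\begin{lemma}\label{replace}
\begin{itemize}
\item[(i)] For $k\ge2$, an operation $\omega$ is determined by the $\omega_{ij}$.
\item[(ii)] Let $\omega$ be fat. Let $\phi'\colon T'\to T$ have region $c_i$, and assume that the region of each child of $i$ lies in $\phi'(v)$ for some tip $v$. Then there is an operation with $\phi'$ in place of $\phi_i$, the same other morphisms, and the same nesting. In it all apart pairs keep their order, except possibly those with both members nested in $i$.
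\end{itemize}
\end{lemma}
\begin{proof}
(i) The $\omega_{ij}$ give the morphisms, the nesting, the tips of insertion, and the order of each non-commuting pair in each sequence. Two orderings which agree on non-commuting pairs differ by swaps of commuting neighbours.

(ii) The children of $i$, in the written order, form an admissible sequence. Take as the argument at $v$ the subsequence of those lying in $\phi'(v)$. A fat region lies in at most one $\phi'(v)$.
\end{proof}

\section{\sc Blocks and the $(d+1)$-operad $\nat_d$}

\subsection{\sc Condensations}
Let $C_T$ be Joyal's cell, the space of disk maps from $\overline T$ to the topological $d$-disk $B$. It defines a realization $|X|$ of presheaves on $\Theta_d$, and on its powers. We use the following results of Berger [Be2, Sect.~2], [Be3, Prop.~3.9].
\begin{itemize}
\item $C_T$ is a ball, and $|X|$ is a CW complex with one cell for each non-degenerate element of $X$. Realization preserves colimits and finite limits.
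\item Let $\delta\colon\Delta^d\to\Theta_d$ send $([n_1],\dots,[n_d])$ to the tree in which each vertex of level $q-1$ has $n_q$ children. Then $|X|$ is naturally homeomorphic to the realization of the polysimplicial set $\delta^*X$.
\end{itemize}
The cellular chain complexes $C^\dg_T$ define the dg realization in the same way. The totalization of a cocellular space or complex $M$ is $\Tot M=\underline\Hom_{\Theta_d}(C,M)$, respectively $\underline\Hom_{\Theta_d}(C^\dg,M)$.

For a subfunctor $P\subset\N(K)$, let $|P[T]|$ be its realization in the inputs at the output $T$. Its {\it condensation} is $\|P\|=\Tot|P[-]|$. The condensation of a $\Theta_d$-colored operad is an operad, and it acts on the totalization of each algebra [BB, Sect.~1].

\subsection{\sc Blocks}\label{blocks}
An element $g$ of the complete graph poset $\K_n(K)$ is a linear order on $K$ with a weight $g_{ij}\in\{1,\dots,n\}$ for each pair. One has $g\le g'$ if $g_{ij}\le g'_{ij}$ for all pairs, strictly for those on which the orders differ. Substitution of graphs makes $\K_n$ an operad, and its nerve is an $E_n$-operad; see [Be1], and [BeuM] for a complete proof.

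For $q\le d$ let $\N^q_{ij}$ consist of the operations $\langle\phi_i,\phi_j\rangle$ with $c_i\prec_qc_j$. Let $\N^{d+1}_{ij}$ consist of all binary operations in which $i$ is not nested in $j$. By Section \ref{pairs} these are subfunctors, and $\N^q_{ij}\cup\N^q_{ji}\subset\N^{q+1}_{ij}$. For $g\in\K_{d+1}(K)$ and $1\le n\le d+1$ put
\begin{align*}
\N_g&=\{\omega\mid\omega_{ij}\in\N^{g_{ij}}_{ij}\text{ whenever $i<j$ in }g\},\\
\N_{(n)}(K)&=\{\omega\mid\omega_{ij}\in\N^n_{ij}\cup\N^n_{ji}\text{ for all }i\ne j\}.
\end{align*}
The {\it block} $\N_g$ increases with $g$, and $\N_{(d+1)}=\N$.

Consider a pair projection of a composite $\omega\circ(\omega_a)$. Nullary operations are unique, so it is obtained by unary operations from a pair projection of $\omega$ or of one $\omega_a$. Therefore $\N_{(n)}$ is a suboperad, and
\begin{equation}\label{blockcomp}
\N_g\circ(\N_{g_a})\subset\N_{g\circ(g_a)}.
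\end{equation}

Let $\tau$ be a pruned $(d+1)$-level tree. Order its leaves as usual, and give a pair $i<_pj$ the weight $d+1-p$. This defines $g(\tau)\in\K_{d+1}$, and we set
$$\nat_d(\tau)=\N_{g(\tau)}.$$
Let $\sigma\colon\tau\to\tau'$ be a map of pruned trees, with pruned fibres $\tau_a$. If $i<_pj$ have different images, then either $\sigma i<_{p'}\sigma j$ with $p'\ge p$, or $\sigma j<_{p'}\sigma i$ with $p'>p$. This says that $g(\tau')\circ(g(\tau_a))\le g(\tau)$. By \eqref{blockcomp}, $\nat_d$ is a $(d+1)$-suboperad of the desymmetrisation of $\N$. It therefore acts on every multiplicative $d$-operad. For $d=1$ one has $\N=\LL_2$ and $\nat_1=\seq$.

\begin{theorem}\label{main}
In both condensations the following statements are true:
\begin{itemize}
\item[(i)] for $g\in\K_{d+1}(K)$, the map $\|\N_g\|\to\|*\|$ is a weak equivalence;
\item[(ii)] for $n\le d+1$, the map $\hocolim_{g\in\K_n(K)}\|\N_g\|\to\|\N_{(n)}(K)\|$ is a weak equivalence.
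\end{itemize}
\end{theorem}

Here $\|*\|$ is a point, respectively $\k$, and $\hocolim$ is the Bousfield--Kan construction. Theorem 1 follows from (i). By \eqref{blockcomp} the homotopy colimits in (ii) form an operad. It maps to $\|\N_{(n)}\|$, and to the nerve of $\K_n$ or its chains. Both maps are weak equivalences, so Theorem 2 follows as well.

Throughout Sections 3 and 4, the letter $P$ denotes one of the functors $\N_g$ and $\N_{(n)}(K)$.

\subsection{\sc Configurations}
A configuration $z=(z_i)$ of distinct points of $(0,1)^{d+1}$ defines $g(z)\in\K_{d+1}(K)$. The order is lexicographic, and the weight of a pair is the first coordinate in which its points differ. Put $\Conf_g=\{z\mid g(z)\le g\}$ and $\Conf_{(n)}=\{z\mid g(z)\in\K_n\}$, and write $\Conf_P$ for either. The open set $\Conf_g$ is defined by the following conditions, one for each pair $i<j$, of weight $q$:
\begin{equation}\label{conf}
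z_i^p\ne z_j^p\text{ for some }p<q,\quad\text{or}\quad z_i^q<z_j^q.
\end{equation}
The conditions with $q\le d$ alone define an open set $V_g\subset((0,1)^d)^K$.

\begin{lemma}\label{confcontr}
The spaces $\Conf_g$ and $V_g$ are contractible.
\end{lemma}
\begin{proof}
Fix a vector in $(0,1)^K$ which is strictly increasing for the order of $g$. Move the last coordinates of the points linearly to this vector, then the preceding coordinates, and so on. Suppose the $p$-th coordinates are moving. Pairs of weight $q>p$ already satisfy $z_i^q<z_j^q$. For $q=p$ this inequality is preserved if it holds. Conditions with $q<p$ are not affected.
\end{proof}

\section{\sc The dg condensation}

\subsection{\sc Two projective resolutions}
\begin{lemma}\label{proj}
The dg realization and $\Tot$ are exact and preserve objectwise quasi-isomorphisms. The complex $\Tot M$ is naturally homotopy equivalent to the product total complex of the $d$-fold cosimplicial complex $\delta^*M$.
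\end{lemma}
\begin{proof}
As a graded functor, $C^\dg$ is the sum over all trees $S$ of the quotients of $\k\Theta_d(S,-)$ by the degenerate morphisms. A morphism $\phi$ is degenerate iff the image of $\phi^*$ misses a leaf of $S$, that is, a childless non-root vertex. List the leaves $a_1,\dots,a_m$ from left to right. Let $\rho_s\colon\overline S\to\overline S$ send $a_s$ to its predecessor in its fibre, and fix the other vertices. Put $\pi=(1-\rho_m)\cdots(1-\rho_1)$.

Then $\pi\phi^*\equiv\phi^*$ modulo degenerate morphisms. If $\phi^*$ misses $a_s$, it still misses $a_s$ after applying any $\rho_t$ with $t<s$, and so $\pi\phi^*=0$. Thus $\pi$ splits the quotient off $\k\Theta_d(S,-)$. Hence $C^\dg$ is a projective resolution of the constant functor $\k$, which gives the first claim.

The unnormalized chains of $\delta^*\Theta_d(-,T)$ form a complex of sums of representable functors of $T$. It is another resolution of $\k$, since $C_T$ is contractible. Two projective resolutions are homotopy equivalent, which gives the second claim.
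\end{proof}

\subsection{\sc Thin regions do not contribute}
\begin{lemma}\label{vertex}
Let $M$ be a cosimplicial complex with decompositions $M^n=\bigoplus_{h\in[n]}M^n_h$ into subcomplexes. Assume that each $\beta\colon[n]\to[n']$ maps $M^n_h$ to $M^{n'}_{\beta(h)}$. Then the product total complex of $M$ is contractible.
\end{lemma}
\begin{proof}
Let $\partial^i$ and $s^i$ be the cofaces and codegeneracies. On $M^n_h$ put $H=(-1)^{h-1}s^{h-1}$ for $h>0$, and $H=0$ for $h=0$. Split the cosimplicial differential into $\partial'=\sum_{i\le h}(-1)^i\partial^i$, which raises $h$ by one, and $\partial''=\sum_{i>h}(-1)^i\partial^i$, which preserves $h$. The identities $s^h\partial^h=1$ and $s^h\partial^i=\partial^is^{h-1}$ for $i<h$ give $H\partial'+\partial'H=1$. The identities $s^{h-1}\partial^i=\partial^{i-1}s^{h-1}$ for $i>h$ give $H\partial''+\partial''H=0$. Finally, $H$ commutes with the internal differential.
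\end{proof}

Unary operations never raise $\dim c_i$. So the operations which are not fat form a subfunctor $P^{\mathrm{th}}\subset P$.

\begin{prop}\label{thin}
The complex $\|P^{\mathrm{th}}\|$ is acyclic.
\end{prop}
\begin{proof}
Filter $\k P^{\mathrm{th}}$ by $\sum_i\dim c_i$. This filtration is finite, and its quotients split according to the vector $(\dim c_i)$. Let $M$ be the dg realization of one summand, and choose $i$ with $p=\dim c_i<d$. In $\delta^*M$, fix all cosimplicial degrees except $n_{p+1}$. It suffices to show that the product total complex in this one direction is acyclic. Indeed, the filtration of the full product total complex by the sum of the other degrees is complete, and Lemma \ref{proj} applies.

Let $J$ be the set of level $p$ vertices of $c_i$. It is a non-empty subset of a fixed finite set. Operators in direction $p+1$ preserve $J$, and operators on the inputs can only decrease it. Take the finite filtration by the cardinality of $J$. For $u\in J$ we have $a_u=b_u\in[n_{p+1}]$; put $h=\min_{u\in J}a_u$. An input operator which preserves $J$ preserves these one-point intervals, and hence $h$. An operator $\beta$ in direction $p+1$ replaces $h$ by $\beta(h)$. So Lemma \ref{vertex} applies to each quotient of the filtration.
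\end{proof}

\subsection{\sc Shrinking fat regions to atoms}
For a region $c$, let $A_c$ be the quotient of $\k\Theta_d(-,c)$ by the morphisms whose region is smaller than $c$. For $c=U_d$ this is the functor $S\mapsto\k\Tip(S)$, on which $\alpha$ acts by $\alpha^*$, boundary points being sent to $0$. Its dg realization is $\k[d]$.

\begin{lemma}\label{active}
If $c$ is fat and is not an atom, the dg realization of $A_c$ is contractible.
\end{lemma}
\begin{proof}
It is the reduced cellular chain complex of a quotient $Q_c$ of $C_c$. Write $c=([m];c^1,\dots,c^m)$. Restriction along $\delta$ gives
$$Q_c\cong\Delta^m/(\partial_0\Delta^m\cup\partial_m\Delta^m)\wedge Q_{c^1}\wedge\dots\wedge Q_{c^m}.$$
The first factor is contractible for $m\ge2$. By induction, $Q_c$ is contractible as soon as some vertex of $c$ has two children.
\end{proof}

Let $L(T)$ be the free $\k$-module on pairs $(x,o)$, where $x\colon K\to\Tip(T)$ is a map and $o$ is a linear order on each of its fibres. A morphism $\alpha$ sends $(x,o)$ to the sum of all $(x',o')$ with $\alpha^*x'=x$, where $o'$ is the restriction of $o$. Define $g(x,o)\in\K_{d+1}(K)$ by the lexicographic order refined by $o$. The weight of a pair is the first level at which the ancestors of $x_i$ and $x_j$ differ, or $d+1$ if $x_i=x_j$. The conditions $g(x,o)\le g$ and $g(x,o)\in\K_n$ define subfunctors $L_g$ and $L_{(n)}$. We write $L_P$ for either.

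For an operation $\omega\in P$ put
$$\varepsilon(\omega)=\sum_x(x,o_\omega)\otimes\bigotimes_i\phi_i^*(x_i)\ \in\ L_P(T)\otimes\bigotimes_i\k\Tip(T_i).$$
The sum is over all choices of tips $x_i\in c_i$. Inputs with the same tip are nested in one another, and $o_\omega$ lists them from the outermost to the innermost. The terms lie in $L_P$, because $c_i\prec_qc_j$ implies $x_i\prec_qx_j$. By Section \ref{pairs}, $\varepsilon$ is natural in all variables. It vanishes on $P^{\mathrm{th}}$.

\begin{klemma}\label{atoms}
For every $T$, the map $\varepsilon$ induces a quasi-isomorphism
$$|P[T]|\,/\,|P^{\mathrm{th}}[T]|\to L_P(T)[dk].$$
\end{klemma}
\begin{proof}
The {\it type} of a fat operation consists of its regions, its nesting relation, and the order of each non-commuting apart pair. There are finitely many types. Membership in $P$ depends only on the type. A fat operation is determined by its type and the $\phi_i$, since the tips of insertion are determined by the regions.

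An input operator can only decrease the regions. If it preserves them, it preserves the type: apart pairs keep their order, and a nested pair cannot become apart while it shares a tip. Filter $\k P[T]/\k P^{\mathrm{th}}[T]$ by a linear extension of the inclusion order on tuples $(c_i)$. The quotients split by type. The summand of a given type embeds into $\bigotimes_iA_{c_i}$ by $\omega\mapsto\bigotimes_i\phi_i$.

Suppose that some region of the type is not an atom. Choose an innermost $i$ with this property, so that all inputs nested in $i$ have atomic regions. Then every $\phi'$ with region $c_i$ satisfies the assumption of Lemma \ref{replace}(ii). Replacing $\phi_i$ by $\phi'$ preserves the type, because two distinct atoms either commute or satisfy $\prec_d$ in only one order. So the summand has the form $A_{c_i}\otimes Y$, where $Y$ is a functor of the other inputs. Its realization is acyclic by Lemma \ref{active}.

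It remains to consider the subfunctor spanned by operations all of whose regions are atoms $x_i$. Two inputs are now apart iff their atoms differ, and the order of non-commuting atoms is forced. Thus a type is the same as a pair $(x,o)$. Every choice of morphisms $\phi_i$ with regions $x_i$ occurs: form the nested chains prescribed by $o$, and list them lexicographically. The type belongs to $P$ iff $(x,o)\in L_P$. Hence $\varepsilon$ is an isomorphism on this subfunctor.
\end{proof}

\subsection{\sc Proof of Theorem \ref{main} for the dg condensation}
By Lemma \ref{proj}, Proposition \ref{thin} and Key-lemma \ref{atoms}, there are quasi-isomorphisms
$$\|P\|\to\Tot L_P[dk],$$
compatible with inclusions among the functors $P$.

(ii) The map $\hocolim_gL_g(T)\to L_{(n)}(T)$ splits over the pairs $(x,o)$. The summand of $(x,o)$ is the augmentation of the chain complex of the poset $\{g\in\K_n(K)\mid g\ge g(x,o)\}$, which has a least element. So the map is a quasi-isomorphism. The poset $\K_n(K)$ is finite, so $\Tot$ commutes with this homotopy colimit.

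(i) For $(x,o)\in L_g$ the order $o$ is induced by $g$. On the tree $\delta([n_1],\dots,[n_d])$, a basis of $L_g$ is therefore given by the maps $x\colon K\to\prod_q\{1,\dots,n_q\}$ satisfying \eqref{conf} for all weights $\le d$. Now $\{1,\dots,n\}$ is the set of $n$-simplices of $\Delta[1]/\partial\Delta[1]$ other than the base point. So all maps $x$, with a base point added, form a $d$-fold simplicial model of the one-point compactification of $((0,1)^d)^K$. Those which violate \eqref{conf} form the subobject complementary to $V_g$. Hence $\delta^*L_g$ consists of the reduced cochains of the one-point compactification of $V_g$. By Poincar\'e duality,
$$H^m\|\N_g\|\cong H^{dk+m}_c(V_g;\k)\cong H_{-m}(V_g;\k).$$
By Lemma \ref{confcontr} this is $\k$, placed in degree $0$.

It remains to see that the augmentation $H^0\|\N_g\|\to\k$ is onto. For $k\le1$ this is clear. For $T=([m];T^1,\dots,T^m)$, let $T_{\le a}$ and $T_{\ge a}$ be the parts of $T$ before and after its object $a$. The topological realization of $\N^1_{12}[T]$ is $\bigcup_{a=0}^mC_{T_{\le a}}\times C_{T_{\ge a}}$. Each of these balls meets the union of the preceding ones in the ball $C_{T_{\le a-1}}\times C_{T_{\ge a}}$, so the union is contractible. By Lemma \ref{proj}, $\|\N^1_{12}\|$ has a cycle of augmentation $1$. Iterating it gives such a cycle in every block with all weights $1$, and each $\N_g$ contains one of these blocks. \qed

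\section{\sc The topological condensation}

\subsection{\sc Points of the condensation}
We identify $B$ with the quotient of $[0,1]^d$ in which all coordinates after the first one equal to $0$ or $1$ are forgotten. Interior points of $C_T$ are the injective disk maps. We write $T\subset B$ for such a finite subdisk. The finite subdisks form a directed set, and each point of each cell is an image of every large enough one. So a point of a totalization is determined by its values at large $T\subset B$.

The space $\E=\|\N(1)\|$ consists of the natural endomorphisms of $T\mapsto C_T$. By naturality for the maps $T\to U_p$, these are the compositions with continuous disk maps $f\colon B\to B$. Such a map is a sequence of continuous functions
$$f^q\colon\Omega_{q-1}(f)\times[0,1]\to[0,1],\qquad 1\le q\le d,$$
weakly increasing from $0$ to $1$ in the last variable. Here $\Omega_0(f)$ is a point and $\Omega_q(f)=\{0<f^q<1\}$. Each $\Omega_q(f)$ is open, and projects onto $\Omega_{q-1}(f)$ with open intervals as fibres. Thus the {\it support} $\Omega(f)=\Omega_d(f)\subset(0,1)^d$ is contractible.

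For $T\subset B$ choose $S\subset B$ containing $f(T)$. Then $f|_T$ is dual to a morphism $\phi\colon S\to T$. Its region $c(f,T)$ does not depend on $S$. Its vertices are those lying in the sets $\Omega_q(f)$. For a vertex $u$ of level $q-1$, the number $a_u$ counts the children with $f^q=0$, and $b_u$ counts those with $f^q<1$. From this description we get:
\begin{itemize}
\item[(S1)] If $\Omega(f')\subset\Omega(f)$, then $c(f',T)\subset c(f,T)$.
\item[(S2)] One has $c(f_1,T)\prec_qc(f_2,T)$ for all $T$ iff, over each point of $\Omega_{q-1}(f_1)\cap\Omega_{q-1}(f_2)$, the fibre of $\Omega_q(f_1)$ lies below that of $\Omega_q(f_2)$. We then write $f_1\prec_qf_2$.
\item[(S3)] Suppose $f_1$ takes a constant interior value $v$ on $\Omega(f_2)$, and $S$ contains $f_1(T)$ and $v$. Then $c(f_2,T)\subset\phi_1(v)$.
\end{itemize}

A point of $|\N(K)[T]|$ is represented by an operation whose inputs are finite subdisks $T_i\subset B$, uniquely up to enlarging them. So its regions, its nesting, its points of insertion $v\in B$, and the order of its non-commuting pairs are well defined.

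A point $\xi\in\|\N(K)\|$ has projections $f_i\in\E$ and $\xi_{ij}\in\|\N(\{i,j\})\|$. By Lemma \ref{replace}(i) and left exactness of realization, we obtain:
\begin{itemize}
\item[(S4)] These projections embed $\|\N(K)\|$ as a closed subspace of the product of their targets. A family lies in the image iff its value at every large $T$ comes from $|\N(K)[T]|$.
\end{itemize}

\subsection{\sc Binary operations}
Let $\xi\in\|\N(2)\|$. The maps $T\to U_0$ preserve nesting and points of insertion, so these do not depend on $T$. The condition that $2$ is nested in $1$ is open, since $\N^{d+1}_{21}[U_0]$ realizes to a subcomplex. When it holds, $f_1$ takes a constant interior value on $\Omega(f_2)$. If the inputs are apart, the supports are disjoint, and by directedness $\xi$ lies in $\|\N^d_{12}\|$ or in $\|\N^d_{21}\|$. For $q\le d$, the functor $\N^q_{12}$ embeds in the product of two representables, so
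\begin{equation}\label{apart}
\|\N^q_{12}\|\cong\{(f_1,f_2)\in\E^2\mid f_1\prec_qf_2\}.
\end{equation}

Call a pair $(f_1,f_2)$ {\it rigid} if, for large $T$, at most one point of $|\N(2)[T]|$ lies over $(f_1|_T,f_2|_T)$. Let $Z\subset\E^2$ be the closed set of pairs for which $f_1$ is constant on $\Omega(f_2)$.

\begin{lemma}\label{rigid}
\begin{itemize}
\item[(i)] If $f_1\prec_qf_2$ and $\Omega_{q-1}(f_1)\cap\Omega_{q-1}(f_2)\ne\varnothing$, the pair is rigid.
\item[(ii)] Each pair in $Z$ is rigid. It has a unique lift to $\|\N(2)\|$, and this lift is continuous on $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For large $T$ the two regions are fat and share no tip, so the inputs are apart. If $q<d$ the regions commute. If $q=d$, they contain tips with a common parent, which forces the order.

(ii) The constant value $v\in B$ is a continuous function on $Z$. Suppose it is a boundary point, and let its first extreme coordinate be the $q$-th. If that coordinate is $1$ then $f_1\prec_qf_2$, and if it is $0$ then $f_2\prec_qf_1$. In both cases (i) applies. On the subset $Z^\circ$ where $v$ is interior, $\Omega(f_2)$ is a proper subset of $\Omega(f_1)$. For large $T$ this forces $2$ to be nested in $1$ at $v$. So all pairs in $Z$ are rigid.

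The space $Z$ is covered by the closure of $Z^\circ$ and by the two closed sets where $f_1\prec_df_2$ or $f_2\prec_df_1$. On the last two, \eqref{apart} gives continuous lifts. For the first, let $Y$ be the subfunctor of $\Theta_d(T_1,T)\times\Theta_d(T_2,T)\times\Theta_d(T_1,U_d)$ generated by the triples $(\phi_1,\phi_2,v)$ with $v$ a tip and $c_2\subset\phi_1(v)$. By \eqref{triple}, sending such a triple to $\phi_1\circ_v\phi_2$ extends to a natural map $Y\to\N(2)$. The space $\|Y\|$ is closed in $\E^2\times B$. By (S3) it contains the graph of $v$ over $Z^\circ$, and hence over its closure. This gives the third lift. The three lifts agree by rigidity.
\end{proof}

\subsection{\sc Operations centred at a configuration}
Write a configuration as $z_i=(x_i,y_i)$, with $x_i\in(0,1)^d$ and $y_i\in(0,1)$. We say that $\xi$ is {\it centred at} $z$ if two conditions hold: $x_i\in\Omega(f_i)$ for all $i$; and $j$ is nested in $i$ whenever $x_i=x_j$ and $y_i<y_j$.

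\begin{klemma}\label{centred}
For $z\in\Conf_P$, the space $F_z$ of points of $\|P\|$ centred at $z$ is contractible.
\end{klemma}
\begin{proof}
{\it Step 1: standard points.} Let $\lambda\colon\mathbb R\to[0,1]$ equal $0$ on $(-\infty,-1]$, $\frac12$ on $[-\frac12,\frac12]$ and $1$ on $[1,\infty)$, and be linear in between. For small $\epsilon_i>0$ define $h_i\in\E$ by
$$h_i^q(t)=\lambda\big((t^q-x_i^q)/\epsilon_i\big).$$
Its support is the open cube of radius $\epsilon_i$ around $x_i$. Fix $\epsilon_0>0$ smaller than the distances of the $x_i$ to the boundary, and smaller than half of each non-zero $|x_i^q-x_j^q|$. Then
\begin{equation}\label{flat}
\text{if }2\epsilon_j\le\epsilon_i\le\epsilon_0,\text{ every function }h_i^q\text{ is constant on }\Omega(h_j).
\end{equation}
Let $\Lambda\subset(0,\epsilon_0]^K$ be the non-empty convex set where $2\epsilon_j\le\epsilon_i$ whenever $x_i=x_j$ and $y_i<y_j$.

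Take a point of $\Lambda$. Pairs $(h_i,h_j)$ with the same centre lie in $Z$, in one order. Pairs with different centres satisfy Lemma \ref{rigid}(i), in one order, with $q$ the first coordinate where the centres differ. So all pairs are rigid and have continuous lifts. For large $T$ these lifts come from one term: nest the inputs with equal centres by (S3), and list the resulting chains lexicographically. By (S4) we get a continuous map $\Lambda\to\|\N(K)\|$. It lands in $F_z$, because $z\in\Conf_P$.

Let $A$ be a sphere, and let $a\mapsto\xi(a)$ be a map $A\to F_z$. We deform it to a map which factors through $\Lambda$.

\vspace{1mm}
{\it Step 2: a schedule.} By compactness, all values $f_i(x_i)$ lie in $(\eta,1-\eta)^d$ for some $\eta>0$. For $0\le s\le\eta$, let $\rho_s\in\E$ stretch $[s,1-s]$ linearly onto $[0,1]$ in each coordinate. Composing each input with $\rho_s$ is a homotopy in $F_z$.

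Suppose $j$ is nested in $i$ at the end of this homotopy. Then it was so at the start, with $f_i(x_j)\in(\eta,1-\eta)^d$. Now suppose $j$ was not nested in $i$ at $a_0\in A$. Either $i$ was nested in $j$, which is an open condition, or $f_i(x_j)$ was a boundary point. In both cases $j$ is not nested in $i$ at the end, for all $a$ near $a_0$. Thus near $a_0$ the new nesting relations are contained in one partial order.

Replace $\xi$ by the new family. Choose linear extensions of these partial orders, and combine them by a partition of unity. We obtain continuous functions $s_i\colon A\to[0,k-1]$ with
$$s_i(a)\ge s_j(a)+1\quad\text{whenever $j$ is nested in $i$ at }a.$$
Put $\epsilon_i(a)=2^{s_i(a)}\epsilon$. Take $\epsilon>0$ so small that always $\epsilon_i\le\epsilon_0$ and $\Omega(h_i)\subset\Omega(f_i)$. Then $(\epsilon_i(a))\in\Lambda$.

\vspace{1mm}
{\it Step 3: moving $f_i$ to $h_i$.} For $1\le q\le d$ and $0\le r\le1$, let $f_{i,q-1+r}\in\E$ have the coordinates
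$$h_i^1,\ \dots,\ h_i^{q-1},\ (1-r)f_i^q+rh_i^q,\ f_i^{q+1},\ \dots,\ f_i^d,$$
restricted to the appropriate domains. Over $\Omega_{q-1}(h_i)$, the function $h_i^q$ is $0$ or $1$ wherever $f_i^q$ is. So this defines a path $f_{i,\theta}$, $0\le\theta\le d$, from $f_i$ to $h_i$. It is jointly continuous in $(a,\theta)$, since each coordinate is continuous where the preceding ones lie in $(0,1)$. Its support decreases with $\theta$, contains $x_i$, and is constant on each interval $[q-1,q)$.

Fix $a$. Call $(\theta_i)\in[0,d]^K$ {\it allowed} if $\theta_j=d$ whenever $\theta_i>0$ and $j$ is nested in $i$ in $\xi(a)$. For allowed $\theta$ we lift each pair $(f_{i,\theta_i},f_{j,\theta_j})$ as follows.
\begin{itemize}
\item If $\xi_{ij}(a)\in\|\N^d_{ij}\|$, take the lift in $\|\N^d_{ij}\|$, which exists by (S1). If $\xi_{ij}(a)$ also lies in $\|\N^d_{ji}\|$, the regions commute for all $T$. This persists, so the two choices agree.
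\item If $j$ is nested in $i$ in $\xi(a)$, the pair lies in $Z$. This is clear for $\theta_i=0$, and follows from \eqref{flat} for $\theta_j=d$. Take the lift of Lemma \ref{rigid}(ii).
\end{itemize}
Denote this family of lifts by $\xi(a,\theta)$. It is continuous in $\theta$.

\vspace{1mm}
{\it Step 4: $\xi(a,\theta)$ lies in $F_z$.} We can reach $\theta$ from $0$ through allowed vectors by raising one coordinate at a time, innermost inputs first. Suppose the family lies in $\|\N(K)\|$ when $\theta_i=q-1$, and raise $\theta_i$ inside $(q-1,q)$. No support changes. Each current child $j$ of $i$ was nested in $i$ in $\xi(a)$. So its map is $h_j$, and $f_{i,\theta_i}$ takes a constant interior value on $\Omega(h_j)$.

For large $T$, (S3) and Lemma \ref{replace}(ii) now give a point of $|\N(K)[T]|$ with the new maps. We check that its pair projections are the chosen lifts. Pairs which were nested in $\xi(a)$ are rigid. Any other pair with both members nested in $i$ consists of maps $h_j,h_l$ with different centres, so it is rigid too. The remaining pairs keep their order. By (S4) the family lies in $\|\N(K)\|$ for $\theta_i<q$, and by closedness also for $\theta_i=q$.

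The relations $\prec_q$ persist, apart pairs keep their order, and no new nesting appears. So $\xi(a,\theta)\in\|P\|$. The supports still contain the $x_i$, so inputs with equal centres stay nested. Hence $\xi(a,\theta)\in F_z$.

\vspace{1mm}
{\it Step 5: the homotopy.} For $t\in[0,k]$ put $\theta_i(a,t)=d\cdot\min(1,\max(0,t-s_i(a)))$. This vector is allowed. By (S4), continuity of $\xi(a,\theta(a,t))$ can be checked on pairs. For a pair $i,j$, cover $A$ by four closed sets. Two are the sets where $\xi_{ij}(a)$ lies in $\|\N^d_{ij}\|$ or in $\|\N^d_{ji}\|$; over them we use \eqref{apart}. The other two are the closures of the sets where one input is nested in the other. Over them the pair of maps stays in the closed set $Z$, and we use Lemma \ref{rigid}(ii).

At $t=k$ all maps are the $h_i$. By rigidity we have reached the image of $(\epsilon_i(a))\in\Lambda$.
\end{proof}

\subsection{\sc Proof of Theorem \ref{main} for the topological condensation}
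Let $W_P$ be the space of pairs $(\xi,z)$ with $\xi\in\|P\|$ centred at the configuration $z$. By (S2) such a $z$ lies in $\Conf_P$. Nesting is an open condition, so $W_P$ is open in $\|P\|\times\Conf_P$. Therefore both projections
\begin{equation}\label{span}
\|P\|\leftarrow W_P\to\Conf_P
\end{equation}
are Serre microfibrations.

The fibres of the second projection are contractible by Key-lemma \ref{centred}. In the fibre over $\xi$, move $(y_i)$ linearly to a fixed vector with $y_i<y_j$ whenever $j$ is nested in $i$. This retracts the fibre onto $\prod_i\Omega(f_i)$, which is contractible. A Serre microfibration with contractible fibres is a Serre fibration [W, Lemma~2.2], and hence a weak equivalence. So \eqref{span} consists of weak equivalences, natural in $P$.

Now (i) follows from Lemma \ref{confcontr}. Homotopy colimits of spaces preserve weak equivalences [DI], so (ii) reduces to the same claim for $\hocolim_g\Conf_g\to\Conf_{(n)}$. This is a case of the following fact [DI], [BeuM, Sect.~3]. If $\varphi$ maps a smooth manifold $X$ to a poset and all sets $\{\varphi\le p\}$ are open, then their homotopy colimit maps to $X$ by a weak equivalence. \qed

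\vspace{1mm}
Theorems 1 and 2 are proved.

\section{\sc Hochschild complexes}

\begin{coroll}\label{deligne}
Let $\OO$ be a multiplicative $d$-operad in spaces or in complexes of $\k$-modules. Then $\Tot\,\OO$ is naturally an algebra over the $E_{d+1}$-operad $\|\N\|$.
\end{coroll}

This is immediate from Theorem 2. For a small strict dg $d$-category $D$, the cochains which are multilinear in the $d$-cells form a multiplicative $d$-operad. Its totalization is the complex $\Hoch_d(D)$ of [Sh].

Now let $D$ be a small dg bicategory. Call a 2-cell {\it structural} if it is a composite of whiskered associators, unitors and their inverses. A cochain of shape $T\in\Theta_2$ assigns to each diagram $T^*\to D$, multilinearly, a 2-cell from the composite of its source path to the composite of its target path. Fix a bracketing for these composites. As in [PS], we keep only the cochains which respect structural 2-cells. This means the following. A structural 2-cell placed at any 1-cell of the diagram can be absorbed into either of the two adjacent 2-cells, and the results must agree. Along the source and target paths, the output counts as an adjacent 2-cell. Denote the complex of such cochains by $\OO_D(T)$.

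\begin{coroll}
The complexes $\OO_D(T)$ form a multiplicative 2-operad. Hence $\Hoch_2(D)=\Tot\,\OO_D$ is an algebra over an $E_3$-operad.
\end{coroll}
\begin{proof}
Take $\phi\colon S\to T$ and cochains $\Psi$, $\Psi_v$ as in \eqref{comp}. From a diagram of shape $T$ form one of shape $S$. Its 1-cells are the composites prescribed by $\phi$, bracketed in any way. Its 2-cells are the values of the $\Psi_v$, conjugated by the coherence isomorphisms. Apply $\Psi$ and conjugate again. The result does not depend on the bracketings, since $\Psi$ respects structural 2-cells.

The new cochain respects structural 2-cells too. One placed at an inner 1-cell of some $\phi(v)$ is dealt with by $\Psi_v$. Any other passes to the output of the adjacent $\Psi_v$, where it is still structural, and can then be moved through the arguments of $\Psi$. Associativity follows from the independence of bracketings and the coherence theorem. The pasting composites respect structural 2-cells. They are closed under \eqref{comp}, by interchange and naturality of the coherence isomorphisms. They give the multiplicative structure.
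\end{proof}

\section{\sc Higher lattice paths}
We unwind the definition of $\LL^d$ from [Sh, Sect.~2.2]. Let $T=([m];T^1,\dots,T^m)$ and $T_i=([m_i];T_i^1,\dots,T_i^{m_i})$. A {\it $d$-lattice path} begins with a word $w$ containing $m_i+1$ letters $i$ for each $i$, and $m$ bars. Let $K_s$ be the set of letters occurring on both sides of the $s$-th bar. For each $s$ one is further given a $(d-1)$-lattice path $\omega^s$ with output $T^s$. Its inputs are the $T_i^{j}$, $i\in K_s$, where $j$ counts the letters $i$ before the bar. Here $\LL^0$ is a point. Thus each vertex $u$ of $T$ of level $<d$ carries a word $w_u$.

Suppose a subfunctor $X$ is defined by conditions $w\in Q$ and $\omega^s\in X_{w,s}$, for subfunctors $Q\subset\LL^1(K)$ and $X_{w,s}\subset\LL^{d-1}(K_s)$. Restrict the inputs along $\delta$, and realize the last $d-1$ directions first. This shows that
\begin{equation}\label{fibre}
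|X[T]|\text{ is the realization of the polysimplicial space }\coprod_{w\in Q[m]}\prod_s|X_{w,s}[T^s]|.
\end{equation}
If all factors are contractible, then $|X[T]|\simeq|Q[m]|$. For $d=1$, McClure and Smith [MS, Prop.~12.7, Lemma~14.8] showed that $|Q[m]|\cong|Q[0]|\times\Delta^m$ for conditions $Q$ on the underlying word. They also showed that $|Q[0]|$ is contractible when $Q$ is the block of a complete graph.

\subsection{\sc Proof of Theorem 3(a)}
Take $\k=\mathbb Z$. Alternating words in $1,2$ index the cells of $S^\infty$. We let a word stand for its closed cell, and put $S^1=121\cup212$. For subcomplexes $D_q$, let $(D_1|D_2|\dots)$ consist of the binary paths whose level $q$ words containing both letters lie in $D_q$. Entries after $12$ or $21$ impose nothing. Intersections are computed entrywise. When all $D_q$ are closed cells we get a block in the sense of [Sh]. By \eqref{fibre} and induction, its realization is contractible for every $T$.

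Let $X$ be the component of $\seq_d$ at the tree with two leaves $1<_{d-4}2$. By [Sh, Sect.~5.4] it is the union of seven blocks:
\begin{gather*}
B_1=(121|121|121|121|12),\quad B_2=(121|121|1212|21),\quad B_3=(121|1212|212|21),\\
B_4=(1212|212|212|21),\quad B_5=(1212|2121|12),\\
B_6=(12121|121|12),\quad B_7=(121212|21).
\end{gather*}
For $d=4$ the last entry of $B_1$ is omitted. For $j\ne5$, the intersection of $B_j$ with $B_1\cup\dots\cup B_{j-1}$ is $B_j\cap B_{j-1}$, which is a block. For $j=5$ it is
$$(1212|212|12)\cup Y,\qquad Y=(121|S^1|12),$$
and these two pieces meet in the block $(121|212|12)$. This is where the second Key-Lemma of [Sh, Sect.~5.4] fails: $(121|121|12)$ lies in $B_3$ and $B_5$, but not in $B_4$. By Lemma \ref{proj} and Mayer--Vietoris, the reduced homology of $\|X\|$ is that of $\|Y\|$ raised by one degree.

By \eqref{fibre}, $|(S^1|12)[T']|\to|(S^1|12)[U_0]|=S^1$ is an equivalence for all $T'$. So $\delta^*|Y[-]|$ is homotopically constant in all directions but the first. It remains to totalize the cosimplicial space $Y^m$ given by \eqref{fibre} with $Q=121$. There is a factor $S^1$ for each bar with $K_s=\{1,2\}$, and the structure maps are projections.

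A point of $|Q[m]|$ is a number $x\in[0,1]$ with bars $0\le t_1\le\dots\le t_m\le2$; the letter $2$ occupies $[x,x+1]$. Give each circle one vertex and one edge. Then the chains of $Y^m$ split over the subsets $J\subset\{1,\dots,m\}$. The empty set contributes $\mathbb Z$. A non-empty $J$ contributes the Borel--Moore homology of
$$\{0<x<1,\quad x<t_s<x+1\text{ for }s\in J\},$$
raised by $|J|$ degrees. The projection to $(x,t_{\min J},t_{\max J})$ is proper with convex fibres. Its image is an open 2-cell if $|J|=1$, and is homeomorphic to a closed half-space otherwise.

So the reduced homology of $Y^m$ is $\mathbb Z^m$, in degree $3$. A cosimplicial abelian group which is free of rank $m$ in each degree $m$ has normalization $\mathbb Z$, in degree $1$. Therefore $\|Y\|$ has the homology of $S^2$, and $\|X\|$ has that of $S^3$. \qed

\subsection{\sc Proof of Theorem 3(b)}
For a word $w$, let $\chi_{ij}(w)$ be the number of changes of letter after all symbols but $i,j$ are erased. For a complete graph $g$, define $\LL^d_g$ by the conditions
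\begin{equation}\label{total}
\chi_{ij}(i\,w_{u_1}w_{u_2}\cdots w_{u_r})\le g_{ij}+r-1.
\end{equation}
They are imposed for all $i<j$ in $g$, and all ascending chains of vertices $u_1,\dots,u_r$, of levels $0,\dots,r-1$, whose words contain both $i$ and $j$.

Input operators delete or repeat letters, and output operators pull back chains. So $\LL^d_g$ is a subfunctor. As in Section \ref{blocks}, these subfunctors satisfy \eqref{blockcomp}. To a path $\omega$ attach the graph $g(\omega)$ ordered by first occurrences in the root word, with the least weights allowed by \eqref{total}. Reversing the order of a pair raises the left-hand side of \eqref{total} by exactly one. Hence
\begin{equation}\label{least}
\omega\in\LL^d_g\iff g(\omega)\le g.
\end{equation}

The conditions with $r=1$ say that the root word $w$ lies in the classical block of $g$. Given $w$, those with $r\ge2$ say that $\omega^s\in\LL^{d-1}_{g'}$ for each $s$. Here $g'$ is the graph on $K_s$ with weights $g_{ij}+1-\chi_{ij}(iw)\ge1$, ordered oppositely to the last occurrences in $w$. By \eqref{fibre} and induction, $|\LL^d_g[T]|$ is contractible. By Lemma \ref{proj}, $\|\LL^d_g\|\to\k$ is a quasi-isomorphism.

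Put $\LL^d_{(n)}=\bigcup_{g\in\K_n}\LL^d_g$. For a pruned $n$-level tree $\tau$ put $\seq_{d,n}(\tau)=\LL^d_{g(\tau)}$, where $i<_pj$ has weight $n-p$. By \eqref{least}, $\hocolim_g\k\LL^d_g\to\k\LL^d_{(n)}$ is an objectwise quasi-isomorphism. So both parts of Theorem \ref{main} hold for these blocks in the dg condensation, and we conclude as in Section \ref{blocks}.

Finally, consider a label $(v_1|v_2|\dots)$ of $\seq_d$ for $1<_p2$. The word $v_1$ begins with $1$, each later word begins with the last letter of the preceding one, and $\sum_s(|v_s|-2)=d-p$. Indeed, this holds for the initial label, and the elementary moves of [Sh, Sect.~5.4] preserve it. So $\chi_{12}(1v_1\cdots v_r)\le d-p+r$, which is \eqref{total} for the weight $d+1-p$. Thus $\seq_d\subset\seq_{d,d+1}$. \qed

\subsection{\sc Proof of Theorem 3(c)}
Regard $A$ as a $d$-category with one cell in each dimension $<d$. Its cochains of shape $T$ are $\Hom(A^{\otimes\Tip(T)},A)$. The derivation $D$ is a cocycle of degree $d$ concentrated at $U_d$, and $a$ is a cocycle of degree $0$. Their bracket has degree $0$, so it is determined by its component at $U_0$.

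A $d$-lattice path with output $U_0$ is just a word without bars. It is degenerate unless all its inputs have height $\le1$. For $d\ge2$, every binary element of $\|\LL^d\|$ of degree $-d$ therefore sends $(D,a)$ to $0$ in any action.

For $\N$, the bracket is the action of a generator of $H^{-d}\|\N(2)\|$. The quotient $\k\N(2)/\k\N^{d+1}_{21}$ is spanned by the operations $\phi_1\circ_v\phi_2$. Map it to $\k\Tip(T_1)$ by keeping $v$. For fixed $(\phi_1,v)$ the morphisms $\phi_2$ form a representable presheaf, and so do the morphisms $\phi_1$. Hence this map is a quasi-isomorphism on realizations, for every $T$. So evaluation at $U_0$ identifies the condensation of the quotient with $\k[d]$. By Theorem \ref{main}(i), $H^{-d}\|\N(2)\|$ maps isomorphically onto its cohomology. Thus the value of the generator at $U_0$ contains, with a unit coefficient, the insertion of a $U_0$-cochain into the tip of a $U_d$-cochain. This is the only non-degenerate operation in $\N(U_d,U_0;U_0)$, and it sends $(D,a)$ to $D(a)$. \qed

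\end{document}
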